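\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}
\usepackage[sc]{mathpazo}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^{N-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lz}{\tilde\lambda_0}
\newcommand{\mo}{\overline{m}}
\newcommand{\mun}{\underline{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\bari}{bar}

\title{Location and shape of a small optimal favorable zone\\ with lethal boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

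\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of the principal Dirichlet eigenvalue with a bang-bang indefinite
weight. Ferreri and Verzini proved that, as its volume vanishes, the optimal favorable zone
becomes nearly spherical, with exponentially small asymmetry, and moves as far as possible from
the boundary. We give a short proof of these results, in a slightly stronger form.

After a blow-up, only two tools are used. The first is a stability inequality on the whole space
which controls the eigenfunction together with the set; it yields at once the location of the
zone and the expansion of the eigenvalue. The second is a linear equation for the quotient of an
angular and the radial derivative of the eigenfunction, which yields $C^{2,\alpha}$ estimates for
the free boundary. Neither shape derivatives nor transmission problems are needed.
\end{abstract}
\noindent
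{\footnotesize \textbf{AMS-Subject Classification}. 49R05, 49Q10, 92D25, 35P15.}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $\mun,\mo>0$ be fixed. A measurable
set $E$ determines the \emph{bang-bang weight} $m_E\coloneqq\mo\chi_E-\mun\chi_{\R^N\setminus E}$
and the eigenvalue
\[
\lambda^1(E,\Omega)\coloneqq\inf\left\{\frac{\int_\Omega|\nabla v|^2}{\int_\Omega m_Ev^2}:
v\in H^1_0(\Omega),\ \int_\Omega m_Ev^2>0\right\}.
\]
In the diffusive logistic model with lethal boundary, $E$ is the favorable part of the habitat,
and the population persists exactly when its diffusion rate is smaller than
$1/\lambda^1(E,\Omega)$. This motivates the shape optimization problem
\[
\lambda_\eps\coloneqq\min\left\{\lambda^1(E,\Omega):E\subset\Omega,\ |E|=\eps\right\},
\qquad 0<\eps<|\Omega|,
\]
which goes back to Cantrell and Cosner \cite{CC}; see also \cite{LLNP}. By weak-$*$ compactness
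and the bathtub principle, the minimum is attained, and every optimal set $E_\eps$ coincides, up
to a null set, with a superlevel set $\{u_\eps>\mathrm{const}\}$ of its positive eigenfunction
$u_\eps$. We identify $E_\eps$ with this open set. By linear elliptic regularity,
$u_\eps\in C(\overline\Omega)\cap W^{2,q}_\loc(\Omega)$ for every finite $q$.

The regime $\eps\to0$ is governed by a problem in $\R^N$, solved by symmetrization in
\cite[Theorem 2.2 and Remark 2.7]{MPV}. Let $B=B_{r_0}$ be the ball of unit measure centered at
the origin, and set
\[
\lz\coloneqq\lambda^1(B,\R^N),\qquad \kappa\coloneqq\sqrt{\lz\mun},\qquad
\beta\coloneqq\lz(\mo+\mun).
\]
The eigenvalue $\lz$ is simple. Its eigenfunction $w\in C^{1,1}(\R^N)$, normalized by $w(0)=1$,
is positive and radial, and it satisfies
\begin{equation}\label{eq:w}
-\Delta w=\lz m_Bw,\qquad w'(r)<0\ \text{ for }r>0,\qquad
w(r)\sim Cr^{-(N-1)/2}e^{-\kappa r}\ \text{ as }r\to+\infty.
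\end{equation}
Moreover, for every weight in
$\mathcal M'\coloneqq\{m:-\mun\le m\le\mo,\ \int_{\R^N}(m+\mun)\le\mo+\mun\}$,
\begin{equation}\label{eq:limit}
\int_{\R^N}|\nabla v|^2\ge\lz\int_{\R^N}mv^2\qquad\text{for all }v\in H^1(\R^N),
\end{equation}
and equality with $v\not\equiv0$ forces $m=m_{B+y}$ and $v=tw(\cdot-y)$ for some $y\in\R^N$,
$t\in\R$.

Our aim is to give a short proof of the following theorem of Ferreri and Verzini
\cite[Theorem 1.1]{FV}. It is stated there for $\partial\Omega$ of class $C^{1,1}$, and with
$C^{1,1}$ in place of the stronger norm $C^{2,\alpha}$. We write
$d^*\coloneqq\max_{p\in\Omega}\dist(p,\partial\Omega)$.

\begin{theorem}\label{thm:main}
There is $\bar\eps>0$ such that, for $0<\eps<\bar\eps$, every optimal pair $(E_\eps,u_\eps)$ has
the following properties, where $0<\alpha<1$ is arbitrary:
\begin{enumerate}
\item\label{i:max} $u_\eps$ has exactly one local maximum point $x_\eps$, and $E_\eps\ni x_\eps$
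is connected;
\item\label{i:graph} for some $\varphi_\eps\in C^{2,\alpha}(\sphere)$,
\[
E_\eps=\left\{x_\eps+\eps^{1/N}r\theta:\theta\in\sphere,\ 0\le r<r_0+\varphi_\eps(\theta)\right\};
\]
\item\label{i:loc} $\dist(x_\eps,\partial\Omega)\to d^*$ as $\eps\to0$;
\item\label{i:eig} $\lambda_\eps=\eps^{-2/N}\bigl(\lz+e^{-2\kappa(1+o(1))d^*\eps^{-1/N}}\bigr)$
as $\eps\to0$;
\item\label{i:sph} $\|\varphi_\eps\|_{C^{2,\alpha}(\sphere)}\to0$ as $\eps\to0$.
\end{enumerate}
Properties \ref{i:graph}, \ref{i:loc} and \ref{i:sph} also hold with the barycenter
$\bari(E_\eps)$ in place of $x_\eps$.
\end{theorem}

The same argument gives the exponential decay of the asymmetry. In \cite[Theorem 1.2]{FV} this is
obtained in $C^{1,\alpha}$, with a rate which degenerates as $\alpha\to1$.

\begin{theorem}\label{thm:decay}
Let $\varphi_\eps$ be the parametrization centered at $\bari(E_\eps)$. For every $0<\alpha<1$
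there is $C>0$ such that
\[
\|\varphi_\eps\|_{C^{2,\alpha}(\sphere)}\le Ce^{-\kappa d^*\eps^{-1/N}}
\qquad\text{for }0<\eps<\bar\eps.
\]
\end{theorem}

Both theorems rest on a quantitative form of \eqref{eq:limit}. We endow $H^1(\R^N)$ with the
Hilbert norm $\|v\|^2\coloneqq\int_{\R^N}(|\nabla v|^2+\kappa^2v^2)$, and for $|A|=1$ we introduce
the nonnegative quadratic form
\[
Q_A(v)\coloneqq\int_{\R^N}|\nabla v|^2-\lz\int_{\R^N}m_Av^2=\|v\|^2-\beta\int_Av^2.
\]

\begin{definition}
A set $A$ is \emph{nearly spherical, parametrized by $\varphi$}, if $\varphi$ is measurable on
$\sphere$, $\|\varphi\|_{L^\infty}\le r_0/2$ and
$A=\{r\theta:\theta\in\sphere,\ 0\le r<r_0+\varphi(\theta)\}$.
\end{definition}

\begin{theorem}\label{thm:stab}
There are $\delta,c>0$, depending only on $N,\mun,\mo$, with the following property. Let $A$ be
nearly spherical, with $|A|=1$, $\bari(A)=0$ and $\|\varphi\|_{L^\infty}\le\delta$. Then, for all
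$t\in\R$ and all $z\in H^1(\R^N)$ orthogonal to $w$,
\begin{equation}\label{eq:stab}
Q_A(tw+z)\ge c\left(\|z\|^2+t^2\|\varphi\|^2_{L^2(\sphere)}\right).
\end{equation}
In particular, for a possibly smaller $c$,
\begin{equation}\label{eq:stabeig}
\lambda^1(A,\R^N)-\lambda^1(B,\R^N)\ge c\|\varphi\|^2_{L^2(\sphere)}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:stabeig} is \cite[Theorem 1.4]{FV}, where $\varphi$ is required to be small
in $C^{1,1}$.

The proofs in \cite{FV} have three separate parts after the blow-up. The location is found as in
the theory of spike solutions \cite{NW,dPF}, through the asymptotics of the radial problem,
exponential barriers and the symmetrization of a truncated domain. The $C^{1,1}$ convergence
comes from the regularity theory of transmission problems \cite{CSS,Dong}. Finally,
\eqref{eq:stabeig} is proved by differentiating the eigenvalue twice along a path of
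diffeomorphisms and estimating the remainder, in line with \cite{Mazari}. The later papers on the
Neumann and periodic problems \cite{FMPV,V} rely on the last two of these steps.

The main simplification here comes from the term $\|z\|^2$ in \eqref{eq:stab}. If $tw+z$ is the
rescaled eigenfunction, then $z=-tw$ outside the rescaled domain. Hence the excess of the
eigenvalue is bounded below by the tail of $w$, which gives properties \ref{i:loc} and
\ref{i:eig} in a few lines. In turn, \eqref{eq:stab} concerns an explicit quadratic form, and it
is proved by expanding that form directly. As for the free boundary, its slope is the quotient of
two derivatives of the eigenfunction. The jump of the weight contributes no singular term to the
equation of this quotient, so that interior Schauder estimates suffice.

The individual ideas have well-known antecedents. The blow-up and the treatment of local maxima
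follow the scheme of \cite{NT,MPV,FV}. The splitting $tw+z$ is that of Bianchi and Egnell
\cite{BE}; see \cite{CFL} for its use in eigenvalue problems. The treatment of the volume and
barycenter constraints is due to Fuglede \cite{Fug}. The comparison of the higher spherical
harmonics with $w'$ is classical \cite{Wei}, and it appears in \cite{FV} as a Sturm argument.
Quotients of derivatives are familiar from the work on De Giorgi's conjecture \cite{BCN,GG} and
from the higher regularity of free boundaries \cite{DSS,AKS}. No result of \cite{FV} is used
below: besides the facts recalled before Theorem \ref{thm:main}, we only need standard linear
theory \cite{GT}.

Theorem \ref{thm:stab} is applied in Section \ref{sec:loc} and proved in Section \ref{sec:stab},
which is independent of the other sections.

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, and $B_s(x)$ is an open ball, with $B_s=B_s(0)$.
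Integrals with no specified domain are over $\R^N$.
\item $\ell_0\coloneqq w(r_0)>0$, $\gamma\coloneqq-w'(r_0)>0$ and
$\Sigma\coloneqq\{r_0/2<|x|<2r_0\}$.
\item Positive constants $c,C$ may vary between lines and never depend on $\eps$. Limits as
$\eps\to0$ are taken along arbitrary choices of optimal pairs, so they are uniform in this choice.
\item We write the proofs for $N\ge2$. If $N=1$ the sphere consists of two points, Section
\ref{sec:reg} and Lemma \ref{lem:gap}(ii) are void, and the rest is unchanged.
\end{itemize}

\section{Blow-up procedure}\label{sec:bu}

Let $\eps$ be small, $k\coloneqq\eps^{1/N}$ and $R\coloneqq d^*/k$. Given a center $p\in\Omega$,
we define the rescaled objects, omitting their dependence on $\eps$:
\[
D\coloneqq\frac{\Omega-p}{k},\qquad A\coloneqq\frac{E_\eps-p}{k},\qquad
u(x)\coloneqq\frac{u_\eps(p+kx)}{\max u_\eps},\qquad \lambda\coloneqq k^2\lambda_\eps,\qquad
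d\coloneqq\dist(0,\partial D)\le R.
\]
We extend $u$ by zero outside $D$. For some level $\ell>0$,
\begin{equation}\label{eq:u}
-\Delta u=\lambda m_Au\ \text{ in }D,\qquad 0\le u\le1,\qquad A=\{u>\ell\},\qquad |A|=1.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $0\le Q_A(u)\le\mo(\lambda-\lz)\le Ce^{-2\kappa R}$. In particular, $\lambda\to\lz$ and
$\|u\|\le C$.
\end{lemma}
\begin{proof}
By \eqref{eq:u} we have $0<\int m_Au^2\le\mo$ and $Q_A(u)=(\lambda-\lz)\int m_Au^2$. Together
with \eqref{eq:limit}, this gives the first two inequalities.

Since $D$ contains a ball of radius $R$, optimality gives $\lambda\le\lambda^1(B,B_R)$. Let
$\eta(x)=\min\{1,(R-|x|)^+\}$, so that $\eta=1$ on $B$. Testing the equation of $w$ with
$\eta^2w$ and using the decay in \eqref{eq:w}, we get
\[
\lambda-\lz\le\frac{Q_B(\eta w)}{\int m_B\eta^2w^2}
=\frac{\int w^2|\nabla\eta|^2}{\int m_B\eta^2w^2}
\le\frac{CR^{N-1}w(R-1)^2}{\int m_Bw^2}\le Ce^{-2\kappa R}.
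\]
Finally, $\|u\|^2\le Q_A(u)+\beta$.
\end{proof}

We record two elementary facts. First, $u$ is a subsolution in the whole space:
\begin{equation}\label{eq:sub}
\int\nabla u\cdot\nabla\psi\le\lambda\int m_Au\psi\qquad\text{for }0\le\psi\in C_c^\infty(\R^N),
\end{equation}
as one sees by testing \eqref{eq:u} with $\psi\min\{u/s,1\}$ and letting $s\to0$. Thus
$u+C|x|^2$ is subharmonic, and
\begin{equation}\label{eq:mean}
u(x)\le\frac1{|B_s|}\int_{B_s(x)}u+Cs^2\qquad\text{for all }x\in\R^N,\ s>0.
\end{equation}
Secondly, since $\Omega$ is Lipschitz, $|B_1(\xi)\setminus D|\ge c$ for every $\xi\in\partial D$.
Choosing $|\xi|=d$ we obtain
\begin{equation}\label{eq:tail}
\int_{\R^N\setminus D}w^2\ge c\,w(d+1)^2.
\end{equation}

\begin{lemma}\label{lem:bu}
Let $p$ be a global maximum point of $u_\eps$. Then, as $\eps\to0$, we have $d\to+\infty$, and
$u\to w$ in $H^1(\R^N)$, in $C^1_\loc(\R^N)$ and uniformly in $\R^N$.
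\end{lemma}
\begin{proof}
Any sequence $\eps\to0$ has a subsequence along which $u\to U$ weakly in $H^1(\R^N)$ and strongly
in $L^2_\loc$, and $m_A\to m\in\mathcal M'$ weakly-$*$ in $L^\infty$. Here $0\le U\le1$, and
\eqref{eq:mean} at $x=0$ gives
\begin{equation}\label{eq:meanU}
1\le\frac1{|B_s|}\int_{B_s}U+Cs^2\qquad\text{for all }s>0,
\end{equation}
so $U\not\equiv0$. We pass to the limit in \eqref{eq:sub} and then, by density, take $\psi=U$.
This gives $\int|\nabla U|^2\le\lz\int mU^2$, so equality holds in \eqref{eq:limit}, and
$m=m_{B+y}$, $U=tw(\cdot-y)$. Letting $s\to0$ in \eqref{eq:meanU} we find $U(0)=1=\max U$, whence
$y=0$ and $t=1$. As the limit does not depend on the subsequence, the whole family converges.

From $m_A\to m_B$ and $|A|=|B|$ we get $|A\triangle B|\to0$. Since $u\le1$, it follows that
\[
\|u\|^2=Q_A(u)+\beta\int_Au^2\to\beta\int_Bw^2=\|w\|^2,
\]
so the convergence is strong in $H^1(\R^N)$. The left-hand side of \eqref{eq:tail} is at most
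$\int(u-w)^2$, hence $d\to+\infty$. Interior $W^{2,q}$ estimates for \eqref{eq:u} now give
convergence in $C^1_\loc$. In particular $w-u\le o(1)$ in $\R^N$, because $u\ge0$ and $w$
vanishes at infinity. Finally, $w$ is Lipschitz, so \eqref{eq:mean} implies
\[
\sup_{\R^N}(u-w)\le Cs+Cs^{-N/2}\|u-w\|_{L^2}\qquad\text{for }0<s<1,
\]
and the uniform convergence follows on letting first $\eps\to0$ and then $s\to0$.
\end{proof}

\section{Qualitative properties of the favorable region}\label{sec:qual}

\begin{proposition}\label{prop:qual}
For small $\eps$, the function $u_\eps$ has exactly one local maximum point $x_\eps$, and
$|x_\eps-\bari(E_\eps)|=o(k)$. For both $p=x_\eps$ and $p=\bari(E_\eps)$, the conclusions of
Lemma \ref{lem:bu} hold,
\begin{equation}\label{eq:mono}
x\cdot\nabla u\le-c\quad\text{in }\Sigma,
\end{equation}
and $A$ is nearly spherical, parametrized by a function $\varphi\in C^1(\sphere)$ with
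$\|\varphi\|_{L^\infty}\to0$.
\end{proposition}
\begin{proof}
Let first $p$ be a global maximum point, and let $0<s<r_0$. Having measure $1$, the set
$A=\{u>\ell\}$ is not contained in $B_{r_0-s}$ and does not contain $B_{r_0+s}$. By uniform
convergence, $w(r_0+s)-o(1)\le\ell\le w(r_0-s)+o(1)$. Therefore $\ell\to\ell_0$ and, again by
uniform convergence,
\begin{equation}\label{eq:trap}
B_{r_0-o(1)}\subset A\subset B_{r_0+o(1)}.
\end{equation}

In $B_{r_0/2}$ we thus have $-\Delta u=\lambda\mo u$, so $u\to w$ in $C^2$ near the origin. Since
$D^2w(0)=-(\lz\mo/N)I$, the function $u$ is strictly concave in a fixed ball $B_s$, where the
origin is its only critical point. In $\overline B_{2r_0}\setminus B_s$ there are no critical
points, by $C^1$ convergence and $w'<0$. In $D\setminus\overline B_{2r_0}$ there are no local
maxima, since there $u$ is smooth and $\Delta u=\lambda\mun u>0$. Hence the local maximum point
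is unique.

By \eqref{eq:trap}, $\bari(A)\to0$. Moving the center to $\bari(E_\eps)$ is therefore a
translation by $o(1)$, which preserves \eqref{eq:trap} and the conclusions of Lemma \ref{lem:bu}.
For either center, \eqref{eq:mono} follows from $C^1$ convergence. By \eqref{eq:trap} and
\eqref{eq:mono}, each ray from the origin meets $\{u=\ell\}$ exactly once, and transversally, at
distance $r_0+o(1)$. The implicit function theorem concludes the proof.
\end{proof}

As $A$ is star-shaped, it is connected, and property \ref{i:max} of Theorem \ref{thm:main} is
proved.

\section{Asymptotic location of the favorable zone}\label{sec:loc}

In this section $p=\bari(E_\eps)$, and we write $u=tw+z$ with $z$ orthogonal to $w$. Since
$u\to w$ in $H^1(\R^N)$, we have $t\to1$.

\begin{proposition}\label{prop:loc}
For small $\eps$,
\begin{equation}\label{eq:chain}
cR^{1-N}e^{-2\kappa d}\le\|z\|^2\le C(\lambda-\lz)\le C'e^{-2\kappa R}.
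\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:qual}, Theorem \ref{thm:stab} applies to $A$ and gives
$\|z\|^2\le CQ_A(u)$. The last two inequalities then follow from Lemma \ref{lem:upper}. For the
first one, note that $z=-tw$ outside $D$. By \eqref{eq:tail}, \eqref{eq:w} and $1\le d\le R$,
\[
\|z\|^2\ge\kappa^2t^2\int_{\R^N\setminus D}w^2\ge c\,w(d+1)^2\ge cR^{1-N}e^{-2\kappa d}.\qedhere
\]
\end{proof}

Comparing the two ends of \eqref{eq:chain}, we get $0\le R-d\le C\log R$, that is,
\[
0\le d^*-\dist(\bari(E_\eps),\partial\Omega)\le C\eps^{1/N}|\log\eps|.
\]
Since $|x_\eps-\bari(E_\eps)|=o(k)$, property \ref{i:loc} of Theorem \ref{thm:main} holds for
both centers. Moreover, \eqref{eq:chain} and $d\le R$ give
\[
cR^{1-N}e^{-2\kappa R}\le\eps^{2/N}\lambda_\eps-\lz\le Ce^{-2\kappa R},\qquad R=d^*\eps^{-1/N},
\]
which implies property \ref{i:eig}.

\section{\texorpdfstring{$C^{2,\alpha}$}{C2,alpha} regularity}\label{sec:reg}

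Here $p$ is either $x_\eps$ or $\bari(E_\eps)$. We take $\eps$ so small that Proposition
\ref{prop:qual} holds, $B_{3r_0}\subset D$, and $\partial A$ lies in
$\Sigma'\coloneqq\{3r_0/4<|x|<3r_0/2\}$. We use the vector fields
\[
Y\coloneqq x\cdot\nabla,\qquad Z=Z_{ij}\coloneqq x_i\partial_j-x_j\partial_i.
\]
By \eqref{eq:u} and interior $W^{2,q}$ estimates, $u$ is bounded, uniformly in $\eps$, in
$H^2(\Sigma)$ and in $C^{1,\alpha}(\overline\Sigma)$ for every $\alpha<1$. By \eqref{eq:mono}, the
quotient $f\coloneqq Zu/Yu$ belongs to $H^1(\Sigma)$.

\begin{lemma}\label{lem:quot}
The function $f$ is a weak solution of
\begin{equation}\label{eq:quot}
\diverg\left((Yu)^2\nabla f\right)=2\lambda m_A\,u\,(Yu)\,f\qquad\text{in }\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
The relations $YZ=ZY$, $\Delta Z=Z\Delta$ and $\Delta Y=Y\Delta+2\Delta$ give, for smooth $v$,
\[
\diverg\left(Yv\,\nabla Zv-Zv\,\nabla Yv\right)
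=Z(Yv\,\Delta v)-Y(Zv\,\Delta v)-2Zv\,\Delta v.
\]
By density, this holds in the sense of distributions for every $v\in H^2(\Sigma)$. Take $v=u$.
The left-hand side becomes $\diverg((Yu)^2\nabla f)$. Since $A=\{u>\ell\}$, the Lipschitz function
\[
F\coloneqq\frac\lambda2\left((\mo+\mun)(u^2-\ell^2)^+-\mun u^2\right)
\]
satisfies $\nabla F=\lambda m_Au\nabla u=-\Delta u\,\nabla u$ a.e. Hence the first two terms on
the right-hand side add up to $-ZYF+YZF=0$, and the last one equals $2\lambda m_Au\,(Yu)f$.
\end{proof}

\begin{proposition}\label{prop:reg}
For every $0<\alpha<1$ we have $\varphi\in C^{2,\alpha}(\sphere)$, and there is $C=C(\alpha)$ such
that
\[
\|\varphi\|_{C^{2,\alpha}(\sphere)}\le C\|u-tw\|\qquad\text{for every }t\in\R.
\]
\end{proposition}
\begin{proof}
Equation \eqref{eq:quot} has the form $\diverg(a\nabla f)=bf$, with $a\ge c$ and
$\|a\|_{C^{0,\alpha}}+\|b\|_{L^\infty}\le C$. For such equations, $H^1$ solutions are locally of
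class $C^{1,\alpha}$, and $\|f\|_{C^{1,\alpha}(\overline{\Sigma'})}\le C\|f\|_{L^2(\Sigma)}$; see
\cite[Theorems 8.17, 8.32 and Corollary 8.36]{GT}. Writing $f_{ij}=Z_{ij}u/Yu$ and recalling that
$Z_{ij}w=0$, we obtain
\[
\omega\coloneqq\max_{i,j}\|f_{ij}\|_{C^{1,\alpha}(\overline{\Sigma'})}
\le C\max_{i,j}\|Z_{ij}(u-tw)\|_{L^2(\Sigma)}\le C\|u-tw\|.
\]
In particular, $\omega\le C$.

Let $\rho=r_0+\varphi$. Differentiating $u(\rho(\theta)\theta)=\ell$ along $Z_{ij}$, which is
tangent to the sphere, we find
\begin{equation}\label{eq:slope}
Z_{ij}\varphi(\theta)=-\rho(\theta)\,f_{ij}(\rho(\theta)\theta).
\end{equation}
The components of the tangential gradient of $\varphi$ are $\sum_i\theta_iZ_{ij}\varphi$.
Moreover, $\varphi$ vanishes somewhere, because $|A|=|B|$. Hence \eqref{eq:slope} gives
$\|\varphi\|_{C^1}\le C\omega$. The right-hand side of \eqref{eq:slope} then has $C^1$ norm at
most $C\omega$, so $\|\varphi\|_{C^2}\le C\omega$. In turn, its $C^{1,\alpha}$ norm is at most
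$C\omega$, so $\|\varphi\|_{C^{2,\alpha}}\le C\omega$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:decay}]
Properties \ref{i:max}, \ref{i:loc} and \ref{i:eig} were proved in Sections \ref{sec:qual} and
\ref{sec:loc}. For both centers, properties \ref{i:graph} and \ref{i:sph} follow from Propositions
\ref{prop:qual} and \ref{prop:reg}, with $\varphi_\eps=\varphi$ and $t=1$, since $\|u-w\|\to0$.
For $p=\bari(E_\eps)$, we choose $t$ as in Section \ref{sec:loc}, and \eqref{eq:chain} gives
$\|\varphi_\eps\|_{C^{2,\alpha}}\le C\|z\|\le Ce^{-\kappa R}$.
\end{proof}

\section{Quantitative estimates for the problem in \texorpdfstring{$\R^N$}{RN}}\label{sec:stab}

It remains to prove Theorem \ref{thm:stab}. Let $P$ be the orthogonal projection of
$L^2(\sphere)$ onto the spherical harmonics of degree at least $2$, that is, onto the orthogonal
complement of $1,\theta_1,\dots,\theta_N$. We let $P$ act on functions on $\R^N$ sphere by sphere,
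and we regard functions on $\sphere$ also as functions on $\partial B$.

\begin{lemma}\label{lem:gap}
There are $c>0$ and $0<\sigma<1$ such that, for $z\in H^1(\R^N)$:
\begin{itemize}
\item[(i)] $Q_B(z)\ge c\|z\|^2$ if $z$ is orthogonal to $w$;
\item[(ii)] $\displaystyle\frac{\beta\ell_0}{\gamma}\int_{\partial B}(Pz)^2\le\sigma^2Q_B(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Rellich's theorem, $Q_B$ is represented in $H^1(\R^N)$ by the identity minus a compact
self-adjoint operator. It is nonnegative with kernel $\R w$, and (i) follows.

For (ii), by density we may assume $z\in C_c^\infty(\R^N\setminus\{0\})$. Since $m_B$ is radial,
$Q_B(z)=Q_B(Pz)+Q_B(z-Pz)\ge Q_B(Pz)$, so we may also assume $z=Pz$. The function
$g\coloneqq-w'$ is positive and locally Lipschitz in $\R^N\setminus\{0\}$. Differentiating the
radial equation $w''+(N-1)w'/r+\lz m_Bw=0$, we see that
\[
-\Delta g+\frac{N-1}{r^2}\,g-\lz m_Bg=\beta\ell_0\,\mathcal H^{N-1}|_{\partial B}
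\qquad\text{in }\R^N\setminus\{0\}.
\]
We test this equation with $z^2/g$. As
$\nabla g\cdot\nabla(z^2/g)=|\partial_rz|^2-g^2|\partial_r(z/g)|^2$, we obtain
\[
\int\left(|\partial_rz|^2+\frac{N-1}{r^2}z^2-\lz m_Bz^2\right)
=\frac{\beta\ell_0}{\gamma}\int_{\partial B}z^2+\int g^2|\partial_r(z/g)|^2.
\]
On the range of $P$ the lowest eigenvalue of $-\Delta_{\sphere}$ is $2N$, so that
$\int|\nabla z|^2\ge\int(|\partial_rz|^2+2Nz^2/r^2)$. Therefore
\[
Q_B(z)\ge\frac{\beta\ell_0}{\gamma}\int_{\partial B}z^2
+\int\left(g^2|\partial_r(z/g)|^2+\frac{N+1}{r^2}z^2\right).
\]
The last integral is at least $c\int_{\partial B}z^2$, by the embedding
$H^1(r_0,2r_0)\subset L^\infty$ applied to $z/g$ along each ray. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\delta\le\min\{1,r_0/2\}$, $v=tw+z$ and
$S\coloneqq\|z\|^2+t^2\|\varphi\|^2_{L^2(\sphere)}$.

\emph{Step 1: expansion.} Since $w$ lies in the kernel of $Q_B$, we have $Q_B(v)=Q_B(z)$. As
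$|A|=|B|$, we can write $Q_A(v)=Q_B(z)-\beta\int(\chi_A-\chi_B)(v^2-t^2\ell_0^2)$, that is,
\[
Q_A(v)=Q_B(z)-\beta\int_{\sphere}\int_{r_0}^{r_0+\varphi(\theta)}
\left(t^2(w^2-\ell_0^2)+2twz+z^2\right)r^{N-1}\,dr\,d\theta.
\]
Let $h(\theta)$ be the $H^1(r_0/2,2r_0)$ norm of $r\mapsto z(r\theta)$, so that
$\int_{\sphere}h^2\le C\|z\|^2$. For a.e.\ $\theta$, and for $r$ between $r_0$ and
$r_0+\varphi(\theta)$, we have
\begin{gather*}
r^{N-1}=r_0^{N-1}+O(\delta),\qquad w=\ell_0+O(\delta),\qquad
w^2-\ell_0^2=-2\ell_0\gamma(r-r_0)+O(\delta|\varphi|),\\
|z(r\theta)|\le Ch,\qquad |z(r\theta)-z(r_0\theta)|\le\delta^{1/2}h.
\end{gather*}
Hence the inner integral equals
\[
\ell_0r_0^{N-1}\left(-\gamma t^2\varphi^2+2t\varphi\,z(r_0\theta)\right)
+O\left(\delta t^2\varphi^2+\delta^{1/2}|t\varphi|h+\delta h^2\right),
\]
and consequently
\begin{equation}\label{eq:exp}
Q_A(v)=Q_B(z)+\beta\ell_0\int_{\partial B}\left(\gamma t^2\varphi^2-2t\varphi z\right)
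+O(\delta^{1/2}S).
\end{equation}

\emph{Step 2: the constraints.} The conditions $|A|=1$ and $\bari(A)=0$ read
\[
\int_{\sphere}\left((r_0+\varphi)^N-r_0^N\right)=0,\qquad
\int_{\sphere}\theta\left((r_0+\varphi)^{N+1}-r_0^{N+1}\right)=0.
\]
Expanding the powers, we get
$|\int_{\sphere}\varphi|+|\int_{\sphere}\theta\varphi|\le C\int_{\sphere}\varphi^2$, and so
$\|\varphi-P\varphi\|_{L^2}\le C\delta\|\varphi\|_{L^2}$. By the trace inequality,
\[
t\int_{\partial B}\varphi\,(z-Pz)=t\int_{\partial B}(\varphi-P\varphi)\,z=O(\delta S).
\]
Thus we may replace $\varphi z$ with $\varphi Pz$ in \eqref{eq:exp}.

\emph{Step 3: conclusion.} By Young's inequality and Lemma \ref{lem:gap}(ii),
\[
2\beta\ell_0\int_{\partial B}t\varphi Pz
\le\sigma\beta\ell_0\gamma t^2\int_{\partial B}\varphi^2
+\frac{\beta\ell_0}{\sigma\gamma}\int_{\partial B}(Pz)^2
\le\sigma\left(\beta\ell_0\gamma t^2\int_{\partial B}\varphi^2+Q_B(z)\right).
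\]
Inserting this in \eqref{eq:exp} and using Lemma \ref{lem:gap}(i), we arrive at
\[
Q_A(v)\ge(1-\sigma)\left(Q_B(z)+\beta\ell_0\gamma t^2\int_{\partial B}\varphi^2\right)
-C\delta^{1/2}S\ge(c-C\delta^{1/2})S,
\]
which is \eqref{eq:stab} if $\delta$ is small.

Finally, every $v\in H^1(\R^N)$ has the form $tw+z$, with $\|v\|^2=t^2\|w\|^2+\|z\|^2$. Since
$\|\varphi\|_{L^2}\le C$, inequality \eqref{eq:stab} gives
\[
\int|\nabla v|^2-\lz\int m_Av^2\ge c\|\varphi\|_{L^2}^2\|v\|^2
\ge c'\|\varphi\|_{L^2}^2\int m_Av^2.
\]
Dividing by $\int m_Av^2$, when it is positive, and minimizing in $v$, we obtain
\eqref{eq:stabeig}.
\end{proof}

\end{document}
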